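\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mmod}{\operatorname{mod}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
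\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\overline{\mathcal{C}}}
\newcommand{\bT}{\overline{\mathcal{T}}}
\newcommand{\XT}{X^{\mathcal{T}}}

\subjclass[2020]{18G80, 16G20, 13F60}
\keywords{cluster category, cluster character, cluster-tilting, completion, Dynkin diagram}

\begin{document}
\title[Completions of $2$-Calabi-Yau categories]{Completions and cluster characters of $2$-Calabi-Yau categories of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete algebraic $2$-Calabi-Yau categories of arbitrary type along a countable cluster-tilting subcategory whose projective and injective modules have bounded size. The completion is a Hom-finite triangulated category with a cluster-tilting subcategory. Its quotient by the original category is $1$-Calabi-Yau, and this forces the limit objects at each accumulation point to form a generalized Dynkin diagram. Every simply laced Dynkin type occurs, and the completed infinity-gon has type $\mathbb{A}_1$. We then define a cluster character on all objects of the completion, with values in an integral domain of Laurent series. It is multiplicative, and it satisfies the exchange formula whenever the extensions factoring through the original category form a one-dimensional space. On the original category, a local bound on sizes is enough.
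\end{abstract}

\maketitle

\section*{Introduction}

Cluster categories of infinite rank, such as those of Holm and J\o rgensen \cite{HJ} and of Igusa and Todorov \cite{IT}, have two features that are absent in finite rank. The objects of a cluster-tilting subcategory may converge to objects that are missing from the category, and the modules attached to objects may be infinite dimensional. For the second reason, the Caldero-Chapoton map of J\o rgensen and Palu \cite{JP} is only partially defined. Paquette and Y\i ld\i r\i m \cite{PY} treated both phenomena in type $\mathbb{A}$. They adjoined limit arcs to the discrete cluster categories and constructed a cluster character with infinitely many terms. They proved the exchange formula for ordinary arcs and showed that it can fail for limit arcs. Their completion and their exchange formula rely on the model of arcs in a disk, and they point out how little is known about characters for general cluster-tilting subcategories.

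\medskip

In this paper, we develop such a theory without any geometric model. Let $\C$ be a Hom-finite $2$-Calabi-Yau triangulated category with a cluster-tilting subcategory $\T$. We measure a $\T$-module by the dimensions of its values and the lengths of its semisimple subquotients. We call $\T$ \emph{uniformly narrow} if its indecomposable projective and injective modules are bounded in this sense, and \emph{narrow} if they are locally bounded in this sense (Definition \ref{def:narrow}). Suppose that $\C$ is algebraic and that $\T$ is countable and uniformly narrow. We embed $\C$ in a Hom-finite triangulated category $\bC$, in which $\T$ extends to a cluster-tilting subcategory $\bT$ (Theorem \ref{thm:completion}). The new indecomposable objects of $\bT$ are exactly the indecomposable objects of $\bC/\C$. This quotient is $1$-Calabi-Yau, and each component of its Auslander-Reiten quiver is the double of a diagram $\mathbb{A}_n$, $\mathbb{D}_n$, $\mathbb{E}_6$, $\mathbb{E}_7$, $\mathbb{E}_8$ or $\mathbb{L}_n$ (Theorem \ref{thm:ADE}). Accumulation points therefore have Dynkin types. All the types $\mathbb{ADE}$ occur, and the completed infinity-gon is the case $\mathbb{A}_1$ (Theorem \ref{thm:example}).

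We then construct a cluster character on the whole of $\bC$ (Theorem \ref{thm:character}). It is a sum over the finitely generated submodules with finitely cogenerated quotient, and its values span an integral domain of Laurent series. The exchange formula holds for all $M,N$ such that the morphisms $M\to N[1]$ factoring through $\C$ form a one-dimensional space. The same construction gives a cluster character on the whole of $\C$ as soon as $\T$ is narrow, with no assumption of countability or algebraicity. This covers, for instance, every $\T$ whose module category is hereditary. The main difficulty is to show that each monomial receives only finitely many contributions, in a character and in a product of characters. We deduce this from the Calabi-Yau property in Theorem \ref{thm:finite}. We do not know whether narrowness can be dropped.

\medskip

Completions in type $\mathbb{A}$ have been studied from several directions. Fisher \cite{F} adjoined homotopy colimits to the category of the infinity-gon, and our construction follows his idea. That category is compared with the one of \cite{PY} in \cite{ACFGS}. Cummings and Gratz \cite{CG} and Matou\v{s}ek \cite{Ma} recover the categories of \cite{PY} as metric completions. The idea of keeping only the extensions that factor through $\C$ is due to \c{C}anak\c{c}\i, Kalck and Pressland \cite{CKP}. They work in type $\mathbb{A}$, where they announce a character computing the lambda lengths of \cite{CF}. Grabowski and Pressland \cite{GP} give a general treatment of cluster categories that allows infinite rank and is built on finite dimensional modules. Our proof of the exchange formula adapts the dichotomy of Palu \cite{P}.

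\section{Narrow cluster-tilting subcategories}

We work over $k=\mathbb{C}$ and write $D=\Hom_k(-,k)$. A subcategory $\cS$ of a triangulated category is \emph{cluster-tilting} if it is functorially finite and the conditions $\Hom(\cS,X[1])=0$, $\Hom(X,\cS[1])=0$ and $X\in\cS$ are equivalent. The \emph{fiber} of a morphism is its cone shifted by $[-1]$.

Throughout, $\C$ is an essentially small Hom-finite Krull-Schmidt $2$-Calabi-Yau triangulated category, and $\T$ is a cluster-tilting subcategory. We fix a set $\T_0$ of representatives of the indecomposable objects of $\T$ and call its elements \emph{vertices}. A \emph{module} is a contravariant $k$-linear functor from $\T$ to vector spaces, and $X|_I$ is the restriction of a module $X$ to a set $I$ of vertices. We put
\[FM=\Hom(-,M)|_\T,\qquad P_t=Ft,\qquad E_t=F(t[2])=D\Hom(t,-),\]
and we let $S_t$ be the simple module at $t\in\T_0$. Then $\Hom(X,E_t)=DX(t)$ for every module $X$.

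We use the following facts from \cite{KR,KZ}. Every $M\in\C$ lies in a triangle $t_1\to t_0\to M\to t_1[1]$ with $t_i\in\T$. The category $\mmod\T$ of finitely presented modules is abelian, and $F$ induces an equivalence $\C/\T[1]\simeq\mmod\T$. This category has enough projectives and injectives, and the indecomposable ones are the $P_t$ and the $E_t$. In particular, it contains the $S_t$.

A module is \emph{finitely cogenerated} if it embeds in a finite sum of modules $E_t$. A morphism from a finitely generated module to a finitely cogenerated one has finitely presented image, finitely generated kernel and finitely cogenerated cokernel.

\begin{definition}
A submodule $U$ of $X$ is \emph{admissible} if $U$ is finitely generated and $X/U$ is finitely cogenerated.
\end{definition}

The preceding observation shows that finite sums and intersections of admissible submodules are admissible, and that $U/U'$ is finitely presented if $U'\subseteq U$ are admissible. If $X\in\mmod\T$, then admissible simply means finitely presented.

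The \emph{size} $\|X\|$ of a module is the supremum of the numbers $\dim X(t)$, for $t\in\T_0$, and of the lengths of the semisimple subquotients of $X$. Size does not increase on passing to a subquotient, and it is subadditive on extensions. Call elements $x_i\in X(t_i)$ \emph{independent} if none of them lies in the submodule generated by the others. By Nakayama's lemma, $X$ has $r$ independent elements if and only if it has a semisimple subquotient of length $r$. It follows that a direct limit of modules of size at most $w$ has size at most $w$.

\begin{definition}\label{def:narrow}
For $t\in\T_0$, put $\|t\|=\max(\|P_t\|,\|E_t\|)$. We say that $\T$ is \emph{narrow} if $\|t\|$ is bounded on the support of each finitely presented module. We say that it is \emph{uniformly narrow} if $\|t\|$ is bounded on $\T_0$.
\end{definition}

Both conditions pass to $\T^{\rm op}$. If $\T$ is narrow, then all finitely presented modules have finite size.

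\begin{example}
(1) If all $P_t$ and $E_t$ have finite length, then $\T$ is narrow.

(2) If $\mmod\T$ is hereditary, as in \cite{SvR}, then $\T$ is narrow. Indeed, $\Hom(t,s)\neq0$ implies that $P_t$ embeds in $P_s$. Let $\ell$ be the length of the socle of $P_s$. A finitely generated submodule of $P_s$ is projective with at most $\ell$ summands, and a non-zero map $P_t\to P_s$ is non-zero on any given simple submodule of $P_t$. Hence $\|P_t\|\le\|P_s\|\le\ell$. The argument for injectives is dual.

(3) Every cluster-tilting subcategory of a discrete cluster category of type $\mathbb{A}$ is uniformly narrow. By the description of morphisms in \cite{GHJ}, the modules $P_t$ and $E_t$ have values of dimension at most one and are supported on two chains of arcs, one at each endpoint of $t$.
\end{example}

The next two lemmas replace the geometry of the disk.

\begin{lemma}\label{lem:types}
Let $X$ be a module of finite size on which an algebra $\Lambda$ acts by endomorphisms. Then the $\Lambda$-modules $X(t)$, for $t\in\T_0$, lie in finitely many isomorphism classes.
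\end{lemma}

\begin{proof}
Let $d=\|X\|$ and suppose otherwise. Then there are pairwise non-isomorphic indecomposable $\Lambda$-modules $M_1,\ldots,M_m$, with $m>2^dd$, such that $M_j$ is a summand of some $X(t_j)$. Let $n_j\ge0$ be the largest length of a non-zero composite of non-isomorphisms between these modules that ends in $M_j$. Choose $x_j\ne0$ in the image of such a composite. The Harada-Sai lemma gives $n_j<2^d$, so more than $d$ of the $n_j$ are equal.

If $n_l=n_j$ and $l\ne j$, then every $\Lambda$-linear map $M_l\to M_j$ kills $x_l$. The structure maps of $X$ are $\Lambda$-linear, so the value at $t_j$ of the submodule generated by $x_l$ projects to zero in $M_j$. We obtain more than $d$ independent elements, a contradiction.
\end{proof}

\begin{lemma}\label{lem:admissible}
Every module $X$ of finite size has an admissible submodule.
\end{lemma}

\begin{proof}
For a finite set $I$ of vertices, let $X_I$ be the submodule generated by $X|_I$, and let $X^I$ be the largest submodule vanishing on $I$. Then $X_I$ is finitely generated and $X/X^I$ is finitely cogenerated. Hence $X_I$ is admissible if $X^I\subseteq X_I$. If this inclusion never holds, we can choose inductively $x_n\in X^{I_n}(s_n)\setminus X_{I_n}(s_n)$, where $I_n=\{s_1,\ldots,s_{n-1}\}$. The elements before $x_n$ lie in $X_{I_n}$, and those after it generate a submodule vanishing at $s_n$. Thus the $x_n$ are independent, a contradiction.
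\end{proof}

\section{Completion of $2$-Calabi-Yau categories}\label{sec:completion}

In this section and the next, we assume the following.
\begin{itemize}
\item[(H)] The category $\C$ is algebraic, $\T_0$ is countable, and there is an integer $w$ with $\|t\|\le w$ for all $t\in\T_0$.
\end{itemize}
Let $\D$ be the derived category of a dg enhancement of $\C$, so that $\C$ is the subcategory of compact objects of $\D$. The functor $F$ extends to $\D$. For $c\in\C$, Brown representability provides an object representing $D\Hom(c,-)$. This object is $c[2]$, since the two represent the same functor on $\C$. Hence
\begin{equation}\label{eq:duality}
D\Hom(c,X)\cong\Hom(X,c[2])\qquad(c\in\C,\ X\in\D)
\end{equation}
bifunctorially. In particular, $\Hom(X,e)=\Hom(FX,Fe)$ for $e\in\T[2]$.

\begin{definition}
The \emph{completions} of $\C$ and $\T$ are
\[\bC=\{X\in\D\mid \|F(X[n])\|<\infty\text{ for all }n\in\Z\},\qquad \bT=\{Z\in\bC\mid F(Z[1])=0\}.\]
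A \emph{limit object} is an indecomposable object of $\bT$ that is not in $\T$.
\end{definition}

\begin{theorem}\label{thm:completion}
The category $\bC$ is a Hom-finite Krull-Schmidt triangulated category containing $\C$ as a thick subcategory. The subcategory $\bT$ is cluster-tilting in $\bC$, and $\bT\cap\C=\T$. Moreover, $\Hom(Z,X)=\Hom(FZ,FX)$ for $Z\in\bT$ and $X\in\bC$.
\end{theorem}

Clearly $\bC$ is a thick subcategory of $\D$ containing $\C$, and $\bT\cap\C=\T$. Recall that a morphism is \emph{phantom} if it vanishes on $\Hom(\C,-)$. For $X\in\bC$, all the spaces $\Hom(c,X)$ with $c\in\C$ are finite dimensional. Such an object is endofinite, hence pure-injective, and so it is the target of no non-zero phantom morphism; see \cite[Theorem 1.2]{Kr1} and \cite[Theorem 1.8]{Kr2}. We need two lemmas before proving the theorem.

\begin{lemma}\label{lem:shifts}
For each $n\in\Z$, the sizes $\|F(t[n])\|$ are bounded for $t\in\T_0$.
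\end{lemma}

\begin{proof}
Let $M\in\C$, and take a triangle $t_1\to t_0\to M\to t_1[1]$ in which $t_0$ has at most $\|FM\|$ summands. The exact sequence $F(M[-1])\to Ft_1\to Ft_0$ shows that $t_1$ has at most $\|F(M[-1])\|+w\|FM\|$ summands. Since $F(M[1])$ embeds in $F(t_1[2])$, its size is bounded in terms of $w$, $\|F(M[-1])\|$ and $\|FM\|$. Dually, $\|F(M[-1])\|$ is bounded in terms of $w$, $\|FM\|$ and $\|F(M[1])\|$. We conclude by induction, starting from $Ft=P_t$ and $F(t[1])=0$.
\end{proof}

\begin{lemma}\label{lem:hocolim}
Let $X\in\bC$. There is a sequence $t^{(1)}\to t^{(2)}\to\cdots$ in $\T$, whose terms have at most $\|FX\|$ summands, and a triangle
\[Z_1\to Z_0\to X\to Z_1[1]\]
with $Z_0=\hocolim t^{(n)}$ and $Z_0,Z_1\in\bT$. If $X\in\bT$, then $X$ is a summand of $Z_0$.
\end{lemma}

\begin{proof}
Write $FX$ as an increasing union of finitely generated submodules $X_n$. Take projective covers $Ft^{(n)}\to X_n$ and lift the inclusions $X_n\subseteq X_{n+1}$. This gives a morphism $Z_0\to X$ with $FZ_0\to FX$ surjective. As $F(Z_0[m])$ is the direct limit of the $F(t^{(n)}[m])$, Lemma \ref{lem:shifts} gives $Z_0\in\bT$. The fiber $Z_1$ then lies in $\bT$ by surjectivity.

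Let $X\in\bT$. Every $c\in\C$ lies in a triangle $t'[-1]\to c\to t\to t'$ with $t,t'\in\T$, so every morphism $c\to X$ factors through $\T$. Hence $X\to Z_1[1]$ is phantom, and therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:completion}]
Let $Y\in\bC$, and let $X$ and $Z_0$ be as in Lemma \ref{lem:hocolim}. Inverse systems of finite dimensional spaces have vanishing $\varprojlim^1$. Hence
\begin{equation}\label{eq:lim}
\Hom(Z_0,Y)=\varprojlim\Hom(t^{(n)},Y)=\Hom(FZ_0,FY),
\end{equation}
and this space has dimension at most $\|FX\|\,\|FY\|$. Passing to summands, we get the last statement of the theorem and $\Hom(\bT,\bT[1])=0$. The triangles of Lemma \ref{lem:hocolim} now show that $\bC$ is Hom-finite. Idempotents split in $\bC$, so it is Krull-Schmidt.

The morphism $Z_0\to X$ is a right $\bT$-approximation, and the triangle for $X[1]$ gives a left $\bT$-approximation of $X$. If $\Hom(\bT,X[1])=0$, then $X\in\bT$ by definition. If $\Hom(X,\bT[1])=0$, then $X$ is a summand of $Z_0$.
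\end{proof}

\begin{remark}\label{rem:full}
The theorem and the triangles of Lemma \ref{lem:hocolim} imply that $F$ is full on $\bC$, and that $Ff=0$ if and only if $f$ factors through $\bT[1]$.
\end{remark}

\section{Limit objects and Dynkin diagrams}

We keep hypothesis (H) and let $\Q=\bC/\C$ be the Verdier quotient. The diagram $\mathbb{L}_n$ is the diagram $\mathbb{A}_n$ with a loop at one end.

\begin{theorem}\label{thm:ADE}
The quotient functor induces an equivalence $\bT/\T\simeq\Q$, so the indecomposable objects of $\Q$ are the limit objects. The category $\Q$ is Hom-finite and $1$-Calabi-Yau. Each connected component of its Auslander-Reiten quiver is finite, and is the double of one of the diagrams $\mathbb{A}_n$, $\mathbb{D}_n$, $\mathbb{E}_6$, $\mathbb{E}_7$, $\mathbb{E}_8$, $\mathbb{L}_n$.
\end{theorem}

We call such a component an \emph{accumulation point} of $\T$, and its diagram the \emph{type} of the accumulation point. We first bound the size of limit objects.

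If $X,Y$ are modules with finite dimensional values, then $\Hom(X,Y)$ is the inverse limit of the finite dimensional spaces $\Hom(X|_J,Y|_J)$, for $J$ finite. The Mittag-Leffler property therefore gives the following.
\begin{itemize}
\item[(ML)] For each finite $I$ there is a finite $J\supseteq I$ such that $\Hom(X|_J,Y|_J)$ and $\Hom(X,Y)$ have the same image in $\Hom(X|_I,Y|_I)$.
\end{itemize}

\begin{lemma}\label{lem:local}
Let $Z\in\bT$ be indecomposable and let $I\subseteq\T_0$ be finite. Then $FZ|_I$ is a summand of $P_t|_I$ for some $t\in\T_0$. Consequently, $\|FZ\|\le w$ and $\dim\End(Z)\le w^2$.
\end{lemma}

\begin{proof}
Take $J$ as in (ML) for $X=Y=FZ$. The algebra $\End(FZ)=\End(Z)$ is local, so every idempotent of $\End(FZ|_J)$ restricts to $0$ or $1$ on $I$. Hence $FZ|_J$ has an indecomposable summand $N$ with $N|_I=FZ|_I$. By Lemma \ref{lem:hocolim}, the finite dimensional module $FZ|_J$ is a summand of $\varinjlim Ft^{(n)}|_J$, and thus of $Ft^{(n)}|_J$ for some $n$. By the Krull-Schmidt theorem, $N$ is a summand of some $P_t|_J$.

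The independence of elements located at vertices of $I$ depends only on the restriction to $I$. Hence $\|FZ\|\le w$, and the last bound follows from \eqref{eq:lim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ADE}]
The first step is in the style of silting reduction \cite{IY}. Let $Z,Z'\in\bT$. Every morphism from $Z$ to an object of $\C$ factors through $\T$, since $\Hom(Z,\T[1])=0$. Hence $\bT/\T\to\Q$ is faithful. It also follows that any morphism $Z\to Z'$ of $\Q$ is given by a roof $Z\leftarrow Y\to Z'$ with $\cone(Y\to Z)\in\T$. As $\Hom(\T[-1],Z')=0$, the morphism $Y\to Z'$ factors through $Z$. So the functor is full.

Let $X\in\bC$, and let $U$ be an admissible submodule of $F(X[1])$, which exists by Lemma \ref{lem:admissible}. Choose $X[1]\to e$, with $e\in\T[2]$, that induces a map with kernel $U$. Its fiber $K$ has $FK=U$. Choose $t\to K$, with $t\in\T$, that induces a surjection onto $U$. Its cone is killed by $F$, so it lies in $\bT[1]$, and it is isomorphic to $X[1]$ in $\Q$. So the functor is dense.

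Now let $X,Y\in\bC$. The space $\Hom(X,Y)$ is finite dimensional and contains no non-zero phantom. Hence there is $c\to X$, with $c\in\C$, such that $\Hom(X,Y)\to\Hom(c,Y)$ is injective. Using \eqref{eq:duality} as well, there is $X[2]\to c'$, with $c'\in\C$, such that $\Hom(Y,X[2])\to\Hom(Y,c')$ is injective. These two conditions and \eqref{eq:duality} are the hypotheses of \cite[Theorem 1.3]{Am}. Its conclusion is a bifunctorial isomorphism $D\Hom_\Q(X,Y)\cong\Hom_\Q(Y,X[1])$. Thus $\Q$ is $1$-Calabi-Yau.

By \cite{RVdB}, each limit object $Z$ lies in an Auslander-Reiten triangle
\[Z\to\bigoplus_{Z'}{Z'}^{\,a(Z,Z')}\to Z\to Z[1]\]
of $\Q$. The matrix $a$ is symmetric, since $a(Z,Z')$ counts the irreducible morphisms in either direction. We regard it as the adjacency matrix of a locally finite graph, and we use a subadditive function as in \cite{HPR}. Fix a limit object $Z_0$ and put $f(Z)=\dim\Hom_\Q(Z_0,Z)$. The long exact sequence gives
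\begin{equation}\label{eq:subadd}
2f(Z)-\sum_{Z'}a(Z,Z')f(Z')=\delta_{Z,Z_0}+\delta_{Z,Z_0[1]}.
\end{equation}
If $f$ vanishes at $Z$, then it vanishes at the neighbours of $Z$. So $f$ is positive on the component of $Z_0$.

Let $\Sigma$ be a finite connected full subgraph containing $Z_0$. By \eqref{eq:subadd}, the vector $(2-a|_\Sigma)f|_\Sigma$ is non-negative, and its entry at $Z_0$ is at least $1$. Pairing with a Perron-Frobenius eigenvector shows that $a|_\Sigma$ has spectral radius less than $2$. The connected graphs with this property are exactly those in the statement \cite[Chapter 1]{GHaJ}.

An infinite component would therefore contain a full subgraph $\Sigma$ of type $\mathbb{A}_{2m-1}$ for every $m$. Take $Z_0$ to be its middle vertex. The inverse of the Cartan matrix $2-a|_\Sigma$ has non-negative entries, and its middle diagonal entry is $m/2$. Hence $f(Z_0)\ge m/2$. This contradicts Lemma \ref{lem:local} when $m>2w^2$.
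\end{proof}

\section{Modules over $\T$}

In this section, we only assume that $\T$ is narrow. Let $K_0(\T)$ be the free abelian group on $\T_0$, and put $\langle[t],Y\rangle=\dim Y(t)$ for $Y\in\mmod\T$. For $M\in\C$, choose triangles
\[t_1\to t_0\to M\to t_1[1],\qquad t^0\to t^1\to M[-1]\to t^0[1]\]
with all four objects $t_i,t^i$ in $\T$. The \emph{index} and \emph{coindex} of $M$ are $\ind M=[t_0]-[t_1]$ and $\coind M=[t^0]-[t^1]$. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$. The following formula is essentially known; compare \cite{KR,P}.

\begin{lemma}\label{lem:theta}
Let $M\in\C$ and $X=FM$. The element $\theta(X)=\coind M-\ind M$ depends only on the dimension vector of $X$, and it depends on it additively. For all $Y\in\mmod\T$,
\begin{equation}\label{eq:euler}
\langle\theta(X),Y\rangle=\hom(Y,X)-\ext(Y,X)+\ext(X,Y)-\hom(X,Y).
\end{equation}
\end{lemma}

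\begin{proof}
Splicing the two triangles gives a complex $t^0\to t^1\to t_1\to t_0$. The sequences
\[Ft^1\to Ft_1\to Ft_0\to X\to0,\qquad 0\to X\to F(t^0[2])\to F(t^1[2])\to F(t_1[2])\]
are exact. So the complex $Y(t_0)\to Y(t_1)\to Y(t^1)\to Y(t^0)$ has cohomology $\Hom(X,Y)$, $\Ext^1(X,Y)$, $D\Ext^1(Y,X)$, $D\Hom(Y,X)$. Its Euler characteristic gives \eqref{eq:euler}. By antisymmetry, the coefficient of $[t]$ in $\theta(X)$ is $-\langle\theta(S_t),X\rangle$, which proves the first statement.
\end{proof}

The next theorem is the key to the convergence of our character. It says that the generators of a submodule cannot escape to infinity unless its image under $\theta$ does too.

\begin{theorem}\label{thm:finite}
Let $L\in\mmod\T$, and let $U$ range over its finitely presented submodules.
\begin{enumerate}
\item The sum of the absolute values of the coefficients of $\theta(U)$ is bounded.
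\item For each finite $I\subseteq\T_0$ there is a finite $J\subseteq\T_0$ with the following property. If $\theta(U)$ is supported on $I$, then the top of $U$ and the socle of $L/U$ are supported on $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w$ bound $\|L\|$ and all the $\|t\|$ with $L(t)\ne0$. The top of $U$ has length at most $w$, and the top of its syzygy has length at most $w^2$. The dual bounds also hold. Now (1) follows from \eqref{eq:euler} with $Y$ simple.

For (2), it suffices by duality to treat the socle of $V=L/U$. Enlarge $I$ so that it contains the vertices occurring in a projective presentation and in an injective copresentation of $L$. Then $\theta(V)=\theta(L)-\theta(U)$ is supported on $I$. If $Y$ vanishes on $I$, then $\Hom(L,Y)=\Ext^1(L,Y)=0$, and hence $\Hom(V,Y)=0$.

\emph{Step 1.} We construct finite sets $I=I_0\subseteq I_1\subseteq\cdots$ that do not depend on $U$. Given $I_j$ and a vertex $t$, choose a complex $r_1\to r_0\to t$, with $r_0,r_1\in\add I_j$, that induces a projective presentation of $P_t|_{I_j}$. Lemma \ref{lem:types}, applied to $\bigoplus_{s\in I_j}E_s$ and its endomorphism algebra, shows that the modules $P_t|_{I_j}$ lie in finitely many isomorphism classes. So the morphisms $r_1\to r_0$ can be taken from a finite list. For each of them, choose a weak cokernel $r_0\to r$ in $\T$, for instance a left $\T$-approximation of the cone. Let $I_{j+1}$ consist of $I_j$ and the summands of these objects $r$.

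\emph{Step 2.} Fix $t\in\T_0$, and let $K_j\subseteq P_t$ be the submodule generated by $P_t|_{I_j}$. We claim that, for every $\varphi\colon K_{j+1}\to V$, the restriction $\varphi|_{K_j}$ extends to $P_t$.

Let $N$ be the cokernel of $Fr_1\to Fr_0$. The induced map $\pi\colon N\to P_t$ has image $K_j$ and factors as $N\to Fr\to K_{j+1}$. As $Fr$ is projective, $\varphi\pi$ lifts to a map $N\to L$. Now $\pi$ is bijective at the vertices of $I$, and $L$ has an injective copresentation involving only these vertices. Hence $\Hom(P_t,L)\to\Hom(N,L)$ is bijective. The resulting map $P_t\to L\to V$ extends $\varphi|_{K_j}$.

\emph{Step 3.} Let $\Omega$ be the set of vertices $u\notin I$ with $\Ext^1(S_u,V)\ne0$. For $u\notin I$, we have $\Ext^1(V,S_u)\cong\Hom(U,S_u)$, and \eqref{eq:euler} gives
\[\ext(S_u,V)=\hom(S_u,V)+\hom(U,S_u).\]
Hence $|\Omega|\le2w$.

\emph{Step 4.} Put $J=I_{2w^2}$, and suppose that $S_t\subseteq V$ for some $t\notin J$. Then $L(t)\neq 0$, so $\sum_{u\in\Omega}\dim P_t(u)\le2w^2$. Therefore $K_{j+1}/K_j$ vanishes on $\Omega$ for some $j\le2w^2$. It also vanishes on $I$. The second term of the minimal injective copresentation of $V$ only involves vertices in $\Omega\cup I$, so $\Ext^1(K_{j+1}/K_j,V)=0$. Thus every map $K_j\to V$ extends to $K_{j+1}$, and hence to $P_t$ by Step 2.

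This means that $\Ext^1(Y,V)=0$ for $Y=P_t/K_j$. The module $Y$ vanishes on $I$, and it has top $S_t$ since $t\notin I_j$. By \eqref{eq:euler},
\[0=\langle\theta(V),Y\rangle=\hom(Y,V)+\ext(V,Y)\ge1,\]
a contradiction.
\end{proof}

\section{Cluster characters}

We treat two situations at once:
\begin{itemize}
\item[(a)] $\T$ is narrow and $(\A,\cS)=(\C,\T)$;
\item[(b)] hypothesis (H) holds and $(\A,\cS)=(\bC,\bT)$.
\end{itemize}
In both, $\cS$ is cluster-tilting in $\A$, every $FM$ has finite size, and $F$ is full. Moreover, $F$ kills exactly the morphisms that factor through $\cS[1]$, and morphisms to objects of $\T[2]$ are determined by their images under $F$. We write $[\C](X,Y)$ for the space of morphisms $X\to Y$ that factor through $\C$. In case (a), this is $\Hom(X,Y)$.

\subsection{Indices and exponents}

Let $K_0(\cS)$ be the split Grothendieck group of $\cS$. For $X\in\A$, put $\ind X=[Z_0]-[Z_1]$, where $Z_1\to Z_0\to X\to Z_1[1]$ is a triangle with $Z_i\in\cS$. As in \cite[Section 2]{P}, this does not depend on the triangle. It is additive on a triangle $X'\to X\to X''\to X'[1]$ whenever $FX\to FX''$ is surjective. Indeed, the approximation of $X''$ then lifts to $X$, and we apply the $3\times3$ lemma and the rigidity of $\cS$. For $e=t[2]$ with $t\in\T$, we write $[e]=[t]$.

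Let $U\subseteq FM$ be admissible. Choose triangles
\begin{equation}\label{eq:KQ}
K_U\xrightarrow{\iota_U}M\xrightarrow{\beta_U}e_U\to K_U[1],\qquad t_U\xrightarrow{\alpha_U}M\xrightarrow{q_U}Q_U\to t_U[1],
\end{equation}
where $e_U\in\T[2]$, $t_U\in\T$, and $U$ is both the kernel of $F\beta_U$ and the image of $F\alpha_U$. Then $FK_U=U$ and $FQ_U=FM/U$. The \emph{exponent} of $U$ is
\[\kappa(U)=-\ind K_U-[e_U]\in K_0(\cS).\]
If $\beta'\colon M\to e'$ is another choice, then $\beta'\iota_U=0$, and so the fiber of $(\beta_U,\beta')$ is $K_U\oplus e'[-1]$. Since $\ind e'[-1]=-[e']$, the exponent does not depend on the choice. For $M\in\C$, we have $\kappa(0)=-\coind M$ and $\kappa(FM)=-\ind M$.

Consider a triangle
\begin{equation}\label{eq:triangle}
N\xrightarrow{i}B\xrightarrow{p}M\xrightarrow{\varepsilon}N[1]
\end{equation}
in $\A$. We say that a submodule $A\subseteq FB$ \emph{lies over} $(U,V)$ if $U=(Fi)^{-1}A$ and $V=Fp(A)$.

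\begin{lemma}\label{lem:additive}
Let $A$ lie over $(U,V)$.
\begin{enumerate}
\item If $U$ and $V$ are admissible, then so is $A$, and $\kappa(A)=\kappa(U)+\kappa(V)$.
\item If $A$ is admissible and $\varepsilon$ factors through $\C$, then $U$ and $V$ are admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $A$ is an extension of $V$ by $Fi(U)$, so it is finitely generated. As $FN/U$ embeds in $FB/A$, there is $b\colon B\to e_U$ with $bi=\beta_U$ and $Fb(A)=0$. The morphism $(b,\beta_Vp)\colon B\to e_U\oplus e_V$ induces a map with kernel $A$, so $A$ is admissible. The $3\times3$ lemma gives a triangle $K_U\to K_A\to K_V\to K_U[1]$. The map $FK_A\to FK_V$ is the surjection $A\to V$, so the index is additive on this triangle.

(2) Suppose that $g\colon X\to Y$ has its cone in $\C$. Then $Fg$ has finitely generated kernel and finitely cogenerated cokernel, and its kernel and image are respectively the image of a map from, and the kernel of a map to, a finitely presented module. It follows that images and preimages under $Fg$ of admissible submodules are admissible.

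Write $\varepsilon$ as $M\to c\to N[1]$ with $c\in\C$. The fiber $g\colon M'\to M$ of $M\to c$ factors as $g=pj$. If $U'\subseteq FM'$ is admissible, then so is $U'\cap(Fj)^{-1}A$. Its image in $FM$ is an admissible submodule contained in $V$. As $V$ is finitely generated, it is admissible.

Similarly, the cone $h\colon N\to N'$ of $c[-1]\to N$ factors as $h=j'i$. If $U''\subseteq FN'$ is admissible, then so is $U''+Fj'(A)$. Its preimage in $FN$ is an admissible submodule containing $U$. As $FN/U$ is finitely cogenerated, $U$ is admissible.
\end{proof}

\begin{lemma}\label{lem:difference}
If $U'\subseteq U$ are admissible in $FM$, then $\kappa(U)-\kappa(U')=\theta(U/U')$. In particular, the exponent of an admissible submodule of $FM$ depends only on its dimension vector.
\end{lemma}

\begin{proof}
Applying Lemma \ref{lem:additive}(1) to the first triangle of \eqref{eq:KQ}, we may replace $M$ by $K_U$ and so assume that $U=FM$. Choose $Y\in\C$ and $M\to Y$ inducing the projection $U\to U/U'=FY$, and let $M'$ be its fiber. The module $FM'$ is finitely generated, as it is an extension of $U'$ by a quotient of $F(Y[-1])$. Now $U$ lies over $(FM',FY)$ and $U'$ lies over $(FM',0)$. Hence $\kappa(U)-\kappa(U')=\coind Y-\ind Y$. For the last statement, compare two submodules with their intersection.
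\end{proof}

\subsection{Grassmannians}

For $\kappa\in K_0(\cS)$, let $\Gr_\kappa(M)$ be the set of admissible submodules of $FM$ with exponent $\kappa$. For a finite set $J$ of vertices, let $\Gr^J(M)$ be the set of admissible $U$ such that the top of $U$ and the socle of $FM/U$ are supported on $J$.

\begin{proposition}\label{prop:grass}
Let $M\in\A$.
\begin{enumerate}
\item The exponents of the admissible submodules of $FM$ have bounded $\ell^1$-norm.
\item For each $\kappa$, we have $\Gr_\kappa(M)\subseteq\Gr^J(M)$ for some finite $J$.
\item The elements of $\Gr^J(M)$ have finitely many dimension vectors. Restriction to $J$ identifies those of a given dimension vector with a constructible subset of the projective variety of submodules of $FM|_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an admissible submodule $U_0$, a surjection $P\to U_0$ and an embedding $FM/U_0\subseteq E$, with $P$ projective and $E$ injective in $\mmod\T$. For $U$ admissible, let
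\[\widetilde U=\ker\big(P\to U_0/(U\cap U_0)\big)\oplus(U+U_0)/U_0\ \subseteq\ L=P\oplus E.\]
This submodule is finitely presented, and $\theta(\widetilde U)=\theta(P)+\kappa(U)-\kappa(U_0)$ by Lemma \ref{lem:difference}. The module $U$ is an extension of quotients of $\widetilde U$, and $FM/U$ is an extension of submodules of $L/\widetilde U$. So (1) and (2) follow from Theorem \ref{thm:finite}.

For a submodule $W$ of $FM|_J$, let $W^-$ and $W^+$ be the smallest and the largest submodules of $FM$ restricting to $W$. Restriction identifies $\Gr^J(M)$ with the set of those $W$ for which $W^-=W^+$. Here $W^-$ is the sum of the images of the maps $P_s\to FM$ given by the elements of $W(s)$, for $s\in J$. Likewise, $W^+$ is the intersection of the kernels of the maps $FM\to E_s$ given by the linear forms vanishing on $W(s)$. So the functions $W\mapsto\dim W^\pm(t)$ are constructible. They depend only on the isomorphism class of $X(t)$ as an $\End(X)$-module, where $X=FM\oplus\bigoplus_{s\in J}(P_s\oplus E_s)$. By Lemma \ref{lem:types}, there are finitely many such functions, and (3) follows.
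\end{proof}

Thus $\Gr_\kappa(M)$ is a constructible set, and we let $\chi(\Gr_\kappa(M))$ be its Euler characteristic with compact support. Enlarging $J$ changes the set by a bijection induced by a morphism of varieties, so this number does not depend on $J$.

\subsection{Cluster characters}

Take one indeterminate $x_Z$ for each indecomposable object $Z$ of $\cS$, and write $x^\kappa$ for the Laurent monomial with exponent $\kappa$. For $M\in\A$, we define the formal series
\[\XT(M)=\sum_{\kappa\in K_0(\cS)}\chi(\Gr_\kappa(M))\,x^\kappa.\]
We have $\XT(Z[1])=x_Z$. For $M\in\C$, Lemma \ref{lem:difference} gives $\kappa(U)=\theta(U)-\coind M$. Hence, when $FM$ has finite length, $\XT(M)$ is the Laurent polynomial of \cite{P,JP}.

\begin{theorem}\label{thm:character}
Let $M,N\in\A$, in either of the situations {\rm(a)} and {\rm(b)}.
\begin{enumerate}
\item Each coefficient of the product $\XT(M)\XT(N)$ is a finite sum, and this product equals $\XT(M\oplus N)$.
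\item The $\Z$-span of all the series $\XT(M)$ is an integral domain.
\item If $[\C](M,N[1])$ is one dimensional, then so is $[\C](N,M[1])$. If
\[N\xrightarrow{i}B\xrightarrow{p}M\xrightarrow{\varepsilon}N[1],\qquad M\xrightarrow{i'}B'\xrightarrow{p'}N\xrightarrow{\varepsilon'}M[1]\]
are the triangles given by non-zero elements of these spaces, then
\[\XT(M)\XT(N)=\XT(B)+\XT(B').\]
\end{enumerate}
\end{theorem}

The first lemma is the substitute for the $2$-Calabi-Yau property of $\C$.

\begin{lemma}\label{lem:pairing}
There is a bifunctorial perfect pairing between $[\C](X,Y)$ and $[\C](Y,X[2])$, for $X,Y\in\A$.
\end{lemma}

\begin{proof}
Only case (b) needs a proof. The duality \eqref{eq:duality} is given by linear forms $\tr_c$ on $\Hom(c,c[2])$ that satisfy $\tr_c(yx)=\tr_{c'}(x[2]y)$ for $x\colon c\to c'$ and $y\colon c'\to c[2]$. Let $f=ba\colon X\to c\to Y$ and $g=vu\colon Y\to c'\to X[2]$. Then
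\[\tr_c(a[2]\,g\,b)=\tr_{c'}((uf)[2]\,v).\]
So this number depends only on $f$ and $g$, and it is bifunctorial. If $g\ne0$, then $g$ is not phantom, so $gb\ne0$ for some $b$. By \eqref{eq:duality}, the left-hand side is then non-zero for some $a$. If $f\ne0$, we argue in the same way with the right-hand side.
\end{proof}

\begin{lemma}\label{lem:lift}
Consider the triangle \eqref{eq:triangle}, and let $U\subseteq FN$ and $V\subseteq FM$ be admissible. Some submodule of $FB$ lies over $(U,V)$ if and only if $\varepsilon=\iota_U[1]\,\gamma\,q_V$ for some $\gamma\colon Q_V\to K_U[1]$. In this case, these submodules form an affine space over $\Hom(V,FN/U)$.
\end{lemma}

\begin{proof}
We first show that a submodule $A$ over $(U,V)$ exists if and only if there are $a\colon t_V\to B$ and $b\colon B\to e_U$ with $pa=\alpha_V$, $bi=\beta_U$ and $ba=0$. Given $A$, lift $\alpha_V$ to $A$ and take $b$ as in the proof of Lemma \ref{lem:additive}. Given $a$ and $b$, take $A=\operatorname{im}Fa+Fi(U)$.

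By the octahedral axiom, a factorization $\beta_U=bi$ gives a factorization $\varepsilon=\iota_U[1]\eta$, and conversely. In both directions, $b$ and $\eta$ have a common fiber $B_1$, and $B_1\to M$ is the composite $B_1\to B\to M$. So a suitable $a$ exists if and only if $\alpha_V$ lifts to $B_1$. This means that $\eta\alpha_V=0$, that is, that $\eta$ factors through $q_V$.

Finally, the submodules over $(U,V)$ correspond to the splittings of the exact sequence $0\to FN/U\to(Fp)^{-1}(V)/Fi(U)\to V\to0$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
In the setting of Theorem \ref{thm:character}(3), let $U\subseteq FN$ and $V\subseteq FM$ be admissible. Then exactly one of the following holds: a submodule of $FB$ lies over $(U,V)$, or a submodule of $FB'$ lies over $(V,U)$.
\end{lemma}

\begin{proof}
Write $K,\iota,Q,q$ for $K_U,\iota_U,Q_V,q_V$. We first check that every $\gamma\colon Q\to K[1]$ factors through $\C$. As $FQ$ is finitely cogenerated, there is a morphism $Z[1]\to Q$ with $Z\in\cS$ and cone in $\T[2]$. As $FK$ is finitely generated, there is a morphism $K\to Z'[1]$ with $Z'\in\cS$ and fiber in $\T$. These two morphisms are invertible in $\A/\C$, and the composite $Z[1]\to Q\to K[1]\to Z'[2]$ is zero. So $\gamma$ vanishes in $\A/\C$, as required.

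Thus $\gamma\mapsto\iota[1]\gamma q$ is a map $[\C](Q,K[1])\to[\C](M,N[1])=k\varepsilon$. By Lemma \ref{lem:lift}, the first alternative holds if and only if this map is non-zero. By Lemma \ref{lem:pairing}, this happens if and only if $\delta=q[1]\,\varepsilon'\iota$ is non-zero. It remains to show that the second alternative holds if and only if $\delta=0$.

Suppose that it holds. By Lemma \ref{lem:lift}, $\varepsilon'=\iota_V[1]\gamma'q_U$ for some $\gamma'$, and so $\delta=(q\iota_V)[1]\,\gamma'\,(q_U\iota)$. Both $q\iota_V$ and $q_U\iota$ are killed by $F$, so they factor through $\cS[1]$. Hence $\delta$ factors through a morphism from $\cS[1]$ to $\cS[2]$, and $\delta=0$.

Conversely, suppose that $\delta=0$. Then $\varepsilon'\iota$ factors through $\alpha_V[1]$. So there is a morphism from a triangle $t_V\to B_2\to K\to t_V[1]$ to the triangle of $\varepsilon'$, with outer components $\alpha_V$ and $\iota$. Let $A'$ be the image of $FB_2$ in $FB'$. Since $FB_2\to FK$ is surjective and $F\iota$ is injective, we get $Fp'(A')=U$ and $(Fi')^{-1}A'=V+\ker Fi'$. As $\delta=0$, the morphism $q\,\varepsilon'[-1]$ factors through $e_U[-1]\in\T[1]$. Hence $\ker Fi'=\operatorname{im}F(\varepsilon'[-1])$ is contained in $V$, and $A'$ lies over $(V,U)$.
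\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:character}]
Fix $\kappa$ and put
\[G=\bigsqcup_{\kappa'+\kappa''=\kappa}\Gr_{\kappa'}(N)\times\Gr_{\kappa''}(M).\]
If $(U,V)\in G$, then $U\oplus V\in\Gr_\kappa(N\oplus M)$. By Proposition \ref{prop:grass}(2), there is a finite $J$ with $G\subseteq\Gr^J(N)\times\Gr^J(M)$. By Proposition \ref{prop:grass}(3) and Lemma \ref{lem:difference}, the union has finitely many non-empty members. So the product $\XT(M)\XT(N)$ is defined, and the coefficient of $x^\kappa$ in it is $\chi(G)$.

Consider a triangle \eqref{eq:triangle} in which $\varepsilon$ factors through $\C$. By Lemma \ref{lem:additive}, sending a submodule to the pair over which it lies gives a map $\Gr_\kappa(B)\to G$. For large $J$, this map can be computed on restrictions to $J$, so it is constructible. By Lemmas \ref{lem:additive} and \ref{lem:lift}, its non-empty fibers are images of affine spaces under injective morphisms, so they have Euler characteristic $1$. If $\varepsilon=0$, the map is surjective, which gives (1). In the setting of (3), the first claim is Lemma \ref{lem:pairing}. By Lemma \ref{lem:dichotomy}, the images of $\Gr_\kappa(B)$ and $\Gr_\kappa(B')$ partition $G$, which gives the formula.

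By (1), the span in (2) is a commutative ring. Let $f,g$ be non-zero elements of it. By Proposition \ref{prop:grass}(1), we can choose exponents $a$ of $f$ and $b$ of $g$ such that $a+b$ has maximal Euclidean norm. Suppose that $a+b=a'+b'$ for another such pair of exponents $a'$ of $f$ and $b'$ of $g$. Then $a+b$ is the midpoint of $a+b'$ and $a'+b$, so strict convexity gives $a'=a$ and $b'=b$. Thus $x^{a+b}$ has a non-zero coefficient in $fg$.
\end{proof}

\section{Discrete cluster categories of Dynkin type}

We now show that every simply laced Dynkin diagram $\Delta$ is the type of an accumulation point. Let $H=\bigoplus_iH_i$ be the path algebra of an orientation of $\Delta$, decomposed into indecomposable projective modules. Let $\Pi$ be its derived preprojective algebra. This is the tensor algebra over $H$ of a cofibrant bimodule complex that induces the inverse Auslander-Reiten translation $\tau^{-1}$ of $D^b(H)$. The algebra $H^0\Pi$ is the preprojective algebra of $\Delta$.

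Let $\C_\Delta\subseteq D(\Pi)$ consist of the dg modules with finite dimensional total cohomology. By \cite[Theorem 4.8]{Ke2} and \cite[Lemma 4.1]{Ke1}, we have $\C_\Delta\subseteq\per\Pi$, and \eqref{eq:duality} holds for $c\in\C_\Delta$ and $X\in D(\Pi)$. In particular, $\C_\Delta$ is Hom-finite and $2$-Calabi-Yau.

For $p\in\Z$, put $R^p=\tau^{-p}H\otimes_H\Pi$, and write $R=R^0=\Pi$. We have
\[R^p|_H=\bigoplus_{r\ge p}\tau^{-r}H,\qquad\Hom(R^p,X)=\Hom_H(\tau^{-p}H,X|_H),\]
and there are natural morphisms $R^{p+1}\to R^p$. For $p\ge1$, let $t_p$ be the cone of $R^p\to R$, and let $t_{-p}$ be the fiber of $R\to R^{-p}$. These objects lie in $\C_\Delta$ and form a chain
\begin{equation}\label{eq:chain}
t_{-1}\to t_{-2}\to\cdots\to R\to\cdots\to t_2\to t_1.
\end{equation}
We write $R_i$ and $t_{p,i}$ for the summands coming from $H_i$.

\begin{theorem}\label{thm:example}
The subcategory $\T=\add\{t_p\mid p\ne0\}$ is cluster-tilting in $\C_\Delta$ and satisfies {\rm(H)}. The completion of $\C_\Delta$ along $\T$ is equivalent to $\per\Pi$. There is exactly one accumulation point, and it has type $\Delta$.
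\end{theorem}

\begin{proof}
We use three standard facts about $D^b(H)$.
\begin{itemize}
\item The indecomposable objects of $D^{\le0}$ are the $\tau^{-r}H_i$ with $r\ge0$, and those of $D^{\ge1}$ are the $\tau^{-r}H_i$ with $r<0$.
\item We have $\Hom(\tau^{-a}H,\tau^{-b}H)=0$ for $a>b$.
\item For fixed $X$, we have $\Hom(\tau^{-a}H,X)=0$ for $|a|\gg0$.
\end{itemize}
Thus $t_p\in D^{\le0}$ and $t_{-p}\in D^{\ge2}$ for $p\geq 1$. The duality $\mathbf{R}\!\Hom_\Pi(-,\Pi)$ passes to the opposite quiver. It exchanges $t_p$ with $t_{-p}$, and $\C_\Delta\cap D^{\le0}$ with $\C_\Delta\cap D^{\ge2}$.

\emph{Rigidity.} Let $p\ge1$ and $q\le p$ with $q\neq0$. Then $\Hom(R,t_q[1])=0$ and $\Hom(R^p,t_q)=0$, so $\Hom(t_p,t_q[1])=0$. The other cases follow from the Calabi-Yau property and the duality.

\emph{Functorial finiteness.} Let $X\in\C_\Delta$. For $p\gg0$, the morphisms $t_{-p}\to R\to t_p$ induce isomorphisms on $\Hom(-,X)$. Hence $FX$ is finitely generated. The duality gives the other half.

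\emph{Maximality.} Let $X$ be indecomposable with $\Hom(\T,X[1])=0$. Taking $p\gg0$, we get $H^1X=0$. The connecting morphism from the truncation $X^{\ge2}$ to $X^{\le0}[1]$ lies in $D\Hom(X^{\le0},X^{\ge2}[1])=0$. So, by the duality, we may assume that $X\in D^{\le0}$.

Let $Y=\tau^{-p}H_i$ be a summand of $X|_H$ with $p$ maximal, and put $t=t_{p+1,i}$. The map $\Hom(R,X)\to\Hom(R^p,X)$ is surjective, and $\Hom(R^{p+1},X)=0$. So there is a morphism $f\colon t\to X$ whose restriction to the summand $Y$ of $t|_H=\bigoplus_{r=0}^p\tau^{-r}H_i$ is the inclusion of $Y$.

The projection $t|_H\to Y$ induces a morphism from $t$ to the coinduced module $\mathbf{R}\!\Hom_H(\Pi,Y)$, whose restriction to $H$ is $\prod_{q\ge0}\tau^qY$. Its cone restricts to $\prod_{q>p}\tau^qY$, which lies in $D^{\ge1}$. Therefore $\Hom(X,t)=\Hom_H(X|_H,Y)$, and a retraction $X|_H\to Y$ gives a morphism $g\colon X\to t$. Any endomorphism of $t$ is triangular on $t|_H$, and its diagonal entries are equal scalars by $\Pi$-linearity. For $gf$ this scalar is $1$, so $gf$ is invertible and $X\cong t$. The same description shows that the $t_{p,i}$ are indecomposable.

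\emph{Uniform narrowness.} Let $X$ be $t_q$ or $t_q[2]$. The dimensions of the spaces $\Hom(t_p,X)$ are bounded independently of $p$ and $q$, since $\sum_r\dim\Hom(H,\tau^{-r}H[l])$ is finite for each $l$. Up to a bounded shift, the cones of consecutive morphisms in \eqref{eq:chain} are the objects $c_a=\cone(R^{a+1}\to R^a)$, and $c_a|_H=\tau^{-a}H$. For $l$ in a fixed range, $\Hom(c_a,t_q[l])=D\Hom(t_q,c_a[2-l])$ vanishes unless $a$ is within a bounded distance of $0$ or of $q$. So the chain is cut into a bounded number of intervals, on each of which $FX$ takes all the morphisms to isomorphisms. An independent family has at most $\max_p\dim\Hom(t_p,X)$ elements in each interval. Hence $\|FX\|$ is bounded, and (H) holds.

\emph{The completion.} We may take $\D$ to be the localizing subcategory of $D(\Pi)$ generated by $\C_\Delta$. Let $\Gamma\colon D(\Pi)\to\D$ be right adjoint to the inclusion. For $c\in\C_\Delta$ and $|a|\gg0$, we have $\Hom(c,R^a)=0$. Hence $\Gamma R=\hocolim t_{-p}$, which lies in $\bT$. For $X\in\per\Pi$ and $p\gg0$, we have $\Hom(R^{-p},X)=0$. Hence $\Hom(\Gamma R,\Gamma X)=\varprojlim\Hom(t_{-p},X)=\Hom(R,X)$, and $\Gamma$ is fully faithful on $\per\Pi$.

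Let $Z\in\bT$ be indecomposable, and apply Lemma \ref{lem:local} to an increasing sequence of finite sets that exhausts $\T_0$. Passing to a subsequence, the vertices obtained are either constant, or of the form $t_{p,i}$ with $i$ fixed and $|p|\to\infty$. For fixed $I$ and $|p|\gg0$, we have $Ft_{p,i}|_I\cong F(\Gamma R_i)|_I$. So there is an object $Y$, equal to a vertex or to some $\Gamma R_i$, such that $FZ|_I$ is a summand of $FY|_I$ for every finite $I$. By (ML), there are morphisms $Z\to Y\to Z$ whose composite is the identity on a non-zero space $FZ(s)$. This composite is not nilpotent, so it is invertible. Hence $\bT=\add(\T\cup\{\Gamma R\})$ and $\bC=\Gamma(\per\Pi)$.

Finally, $\Hom(R,t_{-p})=0$ and $\Hom(t_p,R)=DH^2(t_p)=0$ for $p\ge1$. So no non-zero endomorphism of $R$ factors through $\T$. By Theorem \ref{thm:ADE}, $\Q$ is equivalent to the category of finitely generated projective $H^0\Pi$-modules, whose quiver is the double of $\Delta$.
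\end{proof}

\begin{example}
Let $\Delta=\mathbb{A}_1$. Then $\Pi=k[y]$ with $y$ in degree $-1$, the category $\C_\Delta$ is that of \cite{HJ}, and $\T$ is a fountain. The completion $\per k[y]$ is the completed infinity-gon of \cite{F,PY}; see \cite{ACFGS}. Write $x_n$ for the variable of $t_{-n}$, and $x_z$ for that of the limit object $R$. The module $FR$ is uniserial, and its admissible submodules are $0$ and the $Ft_{-n}$ with $n\ge1$. We obtain
\[\XT(R)=\frac{x_z}{x_1}+\sum_{n\ge1}\frac{x_z}{x_nx_{n+1}}.\]
The series computed for this object in \cite{PY} has the extra term $x_z^{-1}$. It comes from the submodule $FR$ itself, which is not finitely generated over $\T$.
\end{example}

\begin{remark}
The counterexample to the exchange formula in \cite{PY} uses an isomorphism $M\to M[1]$, where $M$ is an arc joining two accumulation points. An isomorphism between objects outside $\C$ never factors through $\C$, so Theorem \ref{thm:character} excludes extensions of this kind. We have not determined whether the types $\mathbb{L}_n$ occur in Theorem \ref{thm:ADE}.
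\end{remark}

\end{document}
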